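\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,makecell}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmL}{\mathrm L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\esssup}{\operatorname{ess\,sup}}
\newcommand{\essinf}{\operatorname{ess\,inf}}
\newcommand{\bangle}[1]{\langle #1\rangle}
\newcommand{\bkin}{\beta_{\mathrm{kin}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A short proof of explicit convergence rates\\
for weakly confined underdamped Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

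\begin{document}
\maketitle

\begin{abstract}
Brigati, Stoltz, Wang and Wang obtained explicit $\rmL^2$ convergence rates for underdamped Langevin dynamics with bounded initial data, when the equilibrium satisfies only weighted or weak Poincar\'e inequalities. We give an elementary proof of their two convergence theorems. A cut-off in time removes all boundary conditions, and one energy estimate for a convolution then replaces the space-time divergence equation. The proof uses no elliptic regularity, Bochner formula, spectral calculus or modified norm. It needs fewer assumptions, and it gives better rates when both position and velocity have heavy tails: the two weak Poincar\'e inequalities enter through the worse of the two, instead of through their composition.
\end{abstract}

\section{Introduction and main results}

Given a potential energy $\phi$, a kinetic energy $\psi$ and a friction $\gamma>0$, consider the \emph{underdamped Langevin dynamics} on $\R^d\times\R^d$,
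\[
\mathrm dX_t=\nabla_v\psi(V_t)\dd t,\qquad
\mathrm dV_t=-\nabla_x\phi(X_t)\dd t-\gamma\nabla_v\psi(V_t)\dd t+\sqrt{2\gamma}\dd B_t .
\]
Its equilibrium is $\Theta=\mu\otimes\nu$, where $\mu\propto\rme^{-\phi(x)}\dd x$ and $\nu\propto\rme^{-\psi(v)}\dd v$ are probability measures. Observables $h(t,x,v)=\mathbb E_{x,v}[h_0(X_t,V_t)]$ evolve by
\begin{equation}\label{eq:VOU}
\partial_th-\nabla_v\psi\cdot\nabla_xh+\nabla_x\phi\cdot\nabla_vh=-\gamma\nabla_v^\star\nabla_vh,
\qquad \nabla_v^\star=-(\nabla_v-\nabla_v\psi)\,\cdot\,.
\end{equation}
We write $\|\cdot\|$ for the norm of $\rmL^2(\Theta)$, and $\Phi(f)=(\esssup f-\essinf f)^2$. Throughout, $h_0\in\rmL^\infty(\Theta)$ has mean zero. A \emph{solution} is a function $h\in C([0,\infty);\rmL^2(\Theta))$ with $h(0)=h_0$ which satisfies \eqref{eq:VOU} in the sense of distributions and, for all $0\le t_1\le t_2$,
\begin{gather}
\Theta(h(t_2))=0,\qquad \essinf h(t_1)\le h(t_2)\le\esssup h(t_1),\label{eq:max}\\
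\|h(t_2)\|^2+2\gamma\int_{t_1}^{t_2}\|\nabla_vh\|^2\dd t\le\|h(t_1)\|^2.\label{eq:energy}
\end{gather}
Conservation of mass, the maximum principle and the energy inequality are the standard properties of \eqref{eq:VOU}. They are also the starting point of \cite[Section~3]{BSWW}.

We are interested in the decay of $\|h(t)\|$ under \emph{weak confinement}, when $\mu$ or $\nu$ has no spectral gap. Explicit rates in this regime are the main results of Brigati, Stoltz, Wang and Wang \cite[Theorems~1 and~3]{BSWW}. The present paper makes two contributions.
\begin{enumerate}
\item We derive both results from one estimate, Theorem~\ref{thm:main}, whose proof is short and is given in full in Sections~\ref{sec:lemmas} and~\ref{sec:proof}.
\item We remove several assumptions and improve four of the nine benchmark rates of \cite{BSWW}; see Table~\ref{tab} and Remark~\ref{rem:comparison}.
\end{enumerate}

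\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Potential & $\psi=\bangle v^\delta$, $\delta\ge1$ & $\psi=\bangle v^\delta$, $\delta\in(0,1)$ & $\psi=(d+q)\log\bangle v$\\
\hline
$\phi=\bangle x^\alpha$, $\alpha\ge1$ & $\exp(-ct)$ & $\exp(-ct^{\delta/(2-\delta)})$ & $t^{-q/2}$\\
\hline
$\phi=\bangle x^\alpha$, $\alpha\in(0,1)$ & $\exp(-ct^{\alpha/(2-\alpha)})$ &
\makecell{$\exp(-ct^{a/(2-a)})$, $a=\min(\alpha,\delta)$\\ {[$\exp(-ct^{\alpha\delta/(2\alpha+2\delta-3\alpha\delta)})$]}} &
\makecell{$t^{-q/2}$\\ {[$t^{-q/2+\varepsilon}$]}}\\
\hline
$\phi=(d+p)\log\bangle x$ & $t^{-p/2}$ &
\makecell{$t^{-p/2}$\\ {[$t^{-p/2+\varepsilon}$]}} &
\makecell{$t^{-\min(p,q)/2}$\\ {[$t^{-pq/(4+2p+2q)}$]}}\\
\hline
\end{tabular}
\caption{Upper bounds on $\|h(t)\|^2/\Phi(h_0)$, up to constant factors, with $\bangle x=\sqrt{1+|x|^2}$ and $p,q>0$. Where the rate of \cite{BSWW} is different, it is shown in brackets. The case $\alpha>1$ is treated in Appendix~\ref{app}.}
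\label{tab}
\end{table}

\paragraph{Hypocoercivity under weak confinement.}
The dissipation in \eqref{eq:energy} sees only the velocity variable. One way to recover the position variable is to modify the norm. Hu and Wang \cite{HW} did this in $\mathrm H^1$, for Gaussian velocities. The $\rmL^2$ method of Dolbeault, Mouhot and Schmeiser \cite{DMS} was combined with weak Poincar\'e inequalities by Grothaus and Wang \cite{GW}, whose rates are slower than those of \cite{BSWW}. It was combined with weighted norms by Bouin, Dolbeault and Ziviani \cite{BDZ,BDZ26}, for potentials with power-law or logarithmic growth. A concise recent version, for Gaussian velocities and under a spectral gap, is due to Fan, Li and Lu \cite{FLL}. The $\rmL^2$ method requires bounds on a corrector operator, which come from weighted elliptic estimates.

\paragraph{The variational approach.}
Albritton, Armstrong, Mourrat and Novack \cite{AAMN} keep the norm and integrate in time. They combine an averaging lemma with a Poincar\'e--Lions inequality on a strip $[0,\tau]\times\R^d$. Quantitative versions \cite{CLW,BS,DHHM,EGHLM} prove this inequality by solving a divergence equation with Dirichlet conditions at $t=0$ and $t=\tau$. Dietert \cite{Dietert} and then \cite{BSWW} extended this route to weak confinement. The divergence equation is the longest part of \cite{BSWW}: it takes weighted $\mathrm H^2$ regularity, Bochner's formula, and a correction of the boundary values by functional calculus.

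\paragraph{Main idea.}
The Dirichlet conditions serve to bound $\int_0^\tau\|h\|^2\dd t$ by the dissipation alone. This is more than one needs. A bound on $\int_0^T\|h\|^2\dd t$ by a multiple of $\|h_0\|^2$ already gives decay if the multiple does not depend on $T$, because $\|h(t)\|$ is nonincreasing. A cut-off in time costs only such a term. After the cut-off the problem is periodic in time, and the Poincar\'e--Lions inequality that we need follows by smoothing with $(1-L^{-2}\Delta_{t,x})^{-1}$. This operator is a convolution, so it commutes with derivatives and does not increase oscillations.

Several ingredients are borrowed. The division into two lemmas follows \cite{AAMN}. The compactly supported velocity test functions of Lemma~\ref{lem:avg}, and the form of the identity they produce, come from \cite{DHHM,Dietert}. Lemma~\ref{lem:PL} is a weighted version of the easy, boundaryless case of the Lions--Ne\v cas inequality \cite{Necas}. Applying the spatial inequality to a resolvent of the density is familiar from the modified-norm method \cite{DMS,BDZ}, and time cut-offs are routine in observability estimates. Our contribution is the observation that these tools suffice, together with the use of a local velocity average to decouple the two weak Poincar\'e inequalities.

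\paragraph{Assumptions on the potential and kinetic energies.}

\begin{assumption}\label{a:lip}
The functions $\phi,\psi$ belong to $C^2(\R^d)$, the functions $\rme^{-\phi},\rme^{-\psi}$ are integrable, and $|\nabla_x\phi|\le L$. Increasing $L$ if necessary, we take $L\ge\sqrt{d+1}$.
\end{assumption}

\begin{assumption}\label{a:wpi}
There is a nonincreasing function $\beta\ge0$, with $\beta(s)\to0$ as $s\to\infty$, such that both $\lambda=\mu$ and $\lambda=\nu$ satisfy the \emph{weak Poincar\'e inequality} \cite{RW}
\begin{equation}\label{eq:wpi}
\Var_\lambda(f)\le s\int|\nabla f|^2\dd\lambda+\beta(s)\Phi(f),
\qquad s\ge1,\quad f\in\mathrm H^1(\lambda)\cap\rmL^\infty(\lambda).
\end{equation}
\end{assumption}

If $\mu$ and $\nu$ satisfy \eqref{eq:wpi} with different functions, $\beta$ is their maximum.

\paragraph{Convergence result for weak Poincar\'e inequalities.}
For $w\in(0,1]$, set $S(w)=\inf\{s\ge1:\beta(s)\le w\}$. The function $S$ is nonincreasing, with values in $[1,\infty)$.

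\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a:lip} and~\ref{a:wpi}, there is an explicit constant $A\ge1$, given in \eqref{eq:A} and depending only on $\psi,L,\gamma,d$, such that every solution satisfies
\begin{equation}\label{eq:main}
\|h(T)\|^2\le\frac{As}{T}\,\|h_0\|^2+13\,\beta(s)\,\Phi(h_0)
\qquad\text{for all }T>0,\ s\ge1.
\end{equation}
Consequently, for all $t\ge0$,
\begin{equation}\label{eq:rate}
\|h(t)\|^2\le104\,\mathsf r(t)\,\Phi(h_0),
\qquad\text{where $\mathsf r(t)\in(0,1]$ is defined by}\quad
6A\int_{\mathsf r(t)}^1S(w)\frac{\mathrm dw}{w}=t .
\end{equation}
The function $\mathsf r$ is decreasing and tends to $0$.
\end{theorem}

\paragraph{Convergence result for weighted Poincar\'e inequalities.}
We say that $\lambda$ satisfies a \emph{weighted Poincar\'e inequality} with weight $W\ge1$ and constant $P>0$ if
\begin{equation}\label{eq:weighted}
\inf_{c\in\R}\int(f-c)^2\,W^{-2}\dd\lambda\le P\int|\nabla f|^2\dd\lambda,
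\qquad f\in\mathrm H^1(\lambda)\cap\rmL^\infty(\lambda).
\end{equation}
The weighted inequalities assumed in \cite{BSWW}, for $\mu$ and for $\nu$, both imply \eqref{eq:weighted}. The usual Poincar\'e inequality is the case $W=1$.

\begin{corollary}\label{cor}
Let Assumption~\ref{a:lip} hold. Suppose that $\mu$ and $\nu$ satisfy \eqref{eq:weighted} with weights $W$ and $\mathcal G$ respectively, and that $\mu(W^\sigma)+\nu(\mathcal G^{\sigma'})<\infty$ for some $\sigma,\sigma'>0$. Then, with an explicit constant $C$,
\[
\|h(t)\|\le C\,\|h_0\|_{\rmL^\infty}\,(1+t)^{-\min(\sigma,\sigma')/4}.
\]
In particular, if $\nu$ satisfies a Poincar\'e inequality, the exponent is $\sigma/4$.
\end{corollary}

\begin{remark}[Comparison with \cite{BSWW}]\label{rem:comparison}
Corollary~\ref{cor} contains both parts of \cite[Theorem~1]{BSWW}. In the second part, the exponent there is $\sigma\sigma'/(4(\sigma+\sigma'+2))$, which is strictly smaller than ours. Theorem~\ref{thm:main} gives \cite[Theorem~3]{BSWW}. Proposition~\ref{prop:comparison} shows that our rate function is always bounded by the one constructed there, up to explicit constants in the amplitude and the time scale. We do not need the bounds on $\nabla^2\phi$ and $|\nabla W|/W$, the moment conditions on $\nabla\psi$ and $\nabla^2\psi$, or, in Theorem~\ref{thm:main}, any weighted inequality. The Poincar\'e--Lions inequality on a strip \cite[Theorem~2]{BSWW}, which is the main tool of that paper, is neither used nor reproved. We do not claim that the rates are optimal.
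\end{remark}

\section{Weak Poincar\'e--Lions inequality and averaging lemma}\label{sec:lemmas}

Fix $T\ge1$, and equip $Q=(\R/T\mathbb Z)\times\R^d$ with the finite measure $m=\mathrm dt\otimes\mu$. The symbols $\nabla$, $\dv$ and $\Delta$ now refer to the $d+1$ variables $(t,x)$, indexed by $0,\dots,d$. For a matrix field, $(\dv G)_i=\sum_k\partial_kG_{ik}$. Matrices carry the Hilbert--Schmidt norm, and $\|\cdot\|_m$, $\|\cdot\|_\nu$ are the norms of $\rmL^2(m)$, $\rmL^2(\nu)$.

\subsection{A periodic weak Poincar\'e--Lions inequality}

\begin{lemma}\label{lem:PL}
Let $g\in\rmL^\infty(Q)$ satisfy $\nabla g=F+\dv G$ in the sense of distributions on $Q$, with $F,G\in\rmL^2(m)$. Then, for all $s\ge1$,
\[
\int_0^T\Var_\mu(g(t))\dd t\le24\,s\left(\|F\|_m^2+L^2\|G\|_m^2\right)+2T\beta(s)\Phi(g).
\]
\end{lemma}

\begin{proof}
Convolution with a smooth probability density supported in a ball of radius $\varepsilon$ preserves the identity and does not increase $\Phi(g)$. By Jensen's inequality and $|\nabla\phi|\le L$, it multiplies $\|F\|_m^2$ and $\|G\|_m^2$ by at most $\rme^{L\varepsilon}$. Letting $\varepsilon\to0$ at the end, we may therefore assume that $g$ is smooth, with bounded derivatives of all orders.

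Let $u=\int_0^\infty\rme^{-r}\rme^{r\Delta/L^2}g\dd r$, the convolution of $g$ with a probability density on $\R^{1+d}$. Then $u$ is periodic in time, has bounded derivatives, and satisfies $\Phi(u)\le\Phi(g)$ and $u-L^{-2}\Delta u=g$. Its gradient $Z=\nabla u$ solves
\[
Z-L^{-2}\Delta Z=F+\dv G .
\]
Multiply by $Z$ and integrate by parts against $m$. This is justified by a cut-off in $x$, since $Z$, $\nabla Z$ and $\nabla\phi$ are bounded and $m$ is finite. With $N^2=\|Z\|_m^2+L^{-2}\|\nabla Z\|_m^2$, we get
\begin{align*}
N^2&=\int_Q\Big[F\cdot Z+L^{-2}\sum_{i,k}Z_i\,\partial_kZ_i\,\partial_k\phi-\sum_{i,k}G_{ik}\left(\partial_kZ_i-Z_i\,\partial_k\phi\right)\Big]\dd m\\
&\le\|F\|_m\,N+\tfrac12N^2+\sqrt2\,L\|G\|_m\,N .
\end{align*}
Hence $N^2\le12(\|F\|_m^2+L^2\|G\|_m^2)$. Since $L\ge\sqrt{d+1}$, we also have
\[
\|g-u\|_m=L^{-2}\|\dv Z\|_m\le L^{-1}\|\nabla Z\|_m .
\]
Applying \eqref{eq:wpi} to $u(t,\cdot)$ for each $t$ now gives
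\[
\int_0^T\Var_\mu(g)\dd t\le2\|g-u\|_m^2+2\int_0^T\Var_\mu(u)\dd t\le2sN^2+2T\beta(s)\Phi(g).\qedhere
\]
\end{proof}

\subsection{Averaging over a ball of velocities}

Set $\xi(v)=(1,-\nabla_v\psi(v))\in\R^{1+d}$, so that \eqref{eq:VOU} reads
\begin{equation}\label{eq:xi}
\xi\cdot\nabla h=-\nabla_x\phi\cdot\nabla_vh-\gamma\nabla_v^\star\nabla_vh .
\end{equation}
For a ball $B=\{|v|<R\}$, let $\chi=(R^2-|v|^2)_+^2$ and $\Gamma=\int\chi\,\xi\otimes\xi\dd\nu$. The matrix $\Gamma$ is invertible for large $R$. Indeed, its kernel $\{c:c\cdot\xi=0\text{ on }B\}$ decreases with $R$. A nonzero $c$ lying in all these kernels would make $\psi$ affine along every line in some fixed direction, and $\rme^{-\psi}$ would not be integrable.

Fix $R$ such that $\Gamma$ is invertible and $\nu(B)\ge1/2$, and put $b=\chi\,\Gamma^{-1}\xi$. This function is $C^1$, vanishes outside $B$, and satisfies
\begin{equation}\label{eq:dual}
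\int b\otimes\xi\dd\nu=\mathrm{Id}.
\end{equation}
Let $\nu_B(f)=\nu(B)^{-1}\int_Bf\dd\nu$, and let $P_B$ be a constant such that
\begin{equation}\label{eq:ball}
\int_B(f-\nu_B(f))^2\dd\nu\le P_B\|\nabla_vf\|_\nu^2,\qquad f\in\mathrm H^1(\nu)\cap\rmL^\infty(\nu).
\end{equation}
The Poincar\'e inequality for Lebesgue measure on $B$ holds with constant $(2R/\pi)^2$ \cite{PW}, so $P_B=(2R/\pi)^2\exp(\sup_B\psi-\inf_B\psi)$ is admissible. Define
\begin{equation}\label{eq:A}
\kappa=\pi^2\|b\|_\nu^2+\frac{(L\|b\|_\nu+\gamma\|\nabla_vb\|_\nu)^2}{\gamma}+\frac{L^2P_B\|b\otimes\xi\|_\nu^2}{2\gamma},
\qquad A=\frac5\gamma+96\,\kappa .
\end{equation}
Note that $A\ge1$, since $\|b\|_\nu\ge\int b_0\dd\nu=1$.

\begin{lemma}\label{lem:avg}
Let $h$ be a solution. On $[0,T]\times\R^d$, set
\[
\rho(t,x)=\nu_B(h(t,x,\cdot)),\qquad\theta(t)=\sin(\pi t/T),\qquad g=\theta\rho .
\]
Then $\Phi(g)\le\Phi(h_0)$, and $\nabla g=F+\dv G$ on $Q$ with $\|F\|_m^2+L^2\|G\|_m^2\le\kappa\|h_0\|^2$.
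\end{lemma}

\begin{proof}
The interval $[\essinf h_0,\esssup h_0]$ contains $0$ and the values of $\rho$, hence those of $g$. This proves the first claim.

Multiply \eqref{eq:xi} by $\theta b_i$ and integrate against $\nu$. Because $\theta(0)=\theta(T)=0$, time-periodic test functions produce no boundary terms, and we obtain on $Q$
\[
\sum_k\partial_k\int\theta h\,b_i\xi_k\dd\nu=F_i:=\int\Big[\theta'h\,b_i-\theta\,(b_i\nabla_x\phi+\gamma\nabla_vb_i)\cdot\nabla_vh\Big]\dd\nu .
\]
By \eqref{eq:dual},
\[
\int\theta h\,b\otimes\xi\dd\nu=g\,\mathrm{Id}-G,\qquad\text{where}\quad G:=\theta\int_B(\rho-h)\,b\otimes\xi\dd\nu .
\]
Thus $\nabla g=F+\dv G$. The Cauchy--Schwarz inequality and \eqref{eq:ball} give, for almost every $(t,x)$,
\[
|F|\le|\theta'|\,\|b\|_\nu\|h\|_\nu+(L\|b\|_\nu+\gamma\|\nabla_vb\|_\nu)\|\nabla_vh\|_\nu,
\qquad
|G|^2\le P_B\|b\otimes\xi\|_\nu^2\|\nabla_vh\|_\nu^2 .
\]
It remains to integrate against $m$. We use $\int_0^T\theta'^2\dd t\le\pi^2/2$, together with the bounds $\|h(t)\|\le\|h_0\|$ and $\int_0^T\|\nabla_vh\|^2\dd t\le\|h_0\|^2/(2\gamma)$ from \eqref{eq:energy}.
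\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{Step 1: Proof of \eqref{eq:main}.}
For $T<1$ the claim follows from \eqref{eq:energy}, so let $T\ge1$. Write $\Pi h=\int h\dd\nu$. By Jensen's inequality, $|\rho-\Pi h|^2\le\nu_B(|h-\Pi h|^2)\le2\Var_\nu(h)$. Since $h(t)$ has mean zero,
\[
\|h\|^2=\int\Var_\nu(h)\dd\mu+\Var_\mu(\Pi h)\le5\int\Var_\nu(h)\dd\mu+2\Var_\mu(\rho).
\]
Multiply by $\theta^2$ and integrate over $[0,T]$, noting that $\int_0^T\theta^2\dd t=T/2$. On the left, use that $\|h(t)\|$ is nonincreasing. For the first term on the right, use \eqref{eq:wpi} for $\nu$, with \eqref{eq:max} and \eqref{eq:energy}. For the second, use Lemmas~\ref{lem:PL} and~\ref{lem:avg}. This gives
\[
\frac T2\|h(T)\|^2\le5\left[\frac{s}{2\gamma}\|h_0\|^2+\frac T2\beta(s)\Phi(h_0)\right]+2\Big[24\,s\kappa\|h_0\|^2+2T\beta(s)\Phi(h_0)\Big],
\]
which is \eqref{eq:main}.

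\paragraph{Step 2: Proof of \eqref{eq:rate}.}
Since $1\le S<\infty$ is monotone, $r\mapsto\int_r^1S(w)\dd w/w$ is a decreasing bijection from $(0,1]$ onto $[0,\infty)$. So $\mathsf r$ is well defined and decreases to $0$.

Apply \eqref{eq:main} to the solution $h(t+\cdot)$ with $T=4AS(w)$, and let $s$ decrease to $S(w)$. As $\Phi(h(t))\le\Phi(h_0)$,
\[
\|h(t+4AS(w))\|^2\le\tfrac14\|h(t)\|^2+13\,w\,\Phi(h_0).
\]
Set $t_k=4A\sum_{j=0}^{k-1}S(2^{-j})$. Starting from $\|h_0\|^2\le\Phi(h_0)$, induction gives
\[
\|h(t_k)\|^2\le52\cdot2^{-k}\,\Phi(h_0).
\]
Given $t$, choose $k\ge0$ with $2^{-k-1}<\mathsf r(t)\le2^{-k}$. Since $S$ is nonincreasing,
\[
t_k\le\frac{4A}{\log2}\int_{2^{-k}}^1S(w)\frac{\mathrm dw}w\le t .
\]
Therefore $\|h(t)\|^2\le\|h(t_k)\|^2\le104\,\mathsf r(t)\,\Phi(h_0)$.\qed

\begin{remark}[Size of the constant]
For fixed $\phi$ and $\psi$, we have $A=O(\gamma+\gamma^{-1})$. If $\nu$ satisfies \eqref{eq:weighted} with weight $\mathcal G$ and constant $P$, then $P_B=P\sup_B\mathcal G^2$ is also admissible. If $\nu$ is the standard Gaussian measure, a truncation in $v$ allows the choice $B=\R^d$, $b=\xi$, $P_B=1$, which gives $A=O(\gamma d+L^2d^2/\gamma)$.
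\end{remark}

\section{Specific cases}

\subsection{Weighted Poincar\'e inequalities and proof of Corollary~\ref{cor}}

We recall the standard passage from weighted to weak inequalities \cite{CGGR}. The optimal $c$ in \eqref{eq:weighted} is an average of $f$, so $(f-c)^2\le\Phi(f)$. Split $\int(f-c)^2\dd\lambda$ according to whether $PW^2\le s$ or not. This shows that \eqref{eq:weighted} implies \eqref{eq:wpi} with
\begin{equation}\label{eq:tail}
\beta(s)=\lambda(PW^2>s).
\end{equation}

If $\beta(s)\le Ms^{-\eta}$ for $s\ge1$, with $M\ge1$ and $\eta>0$, then $S(w)\le(M/w)^{1/\eta}$. Integrating, we find
\begin{equation}\label{eq:poly}
\mathsf r(t)\le\left(1+\frac{t}{6A\eta M^{1/\eta}}\right)^{-\eta}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $P_x,P_v$ be the constants in \eqref{eq:weighted} for $\mu,\nu$. By \eqref{eq:tail} and Markov's inequality, \eqref{eq:poly} applies with
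\[
\eta=\tfrac12\min(\sigma,\sigma'),\qquad M=\max\left\{1,\ P_x^{\sigma/2}\mu(W^\sigma),\ P_v^{\sigma'/2}\nu(\mathcal G^{\sigma'})\right\}.
\]
We conclude by \eqref{eq:rate} and $\Phi(h_0)\le4\|h_0\|_{\rmL^\infty}^2$. If $\nu$ satisfies a Poincar\'e inequality, take $\mathcal G=1$ and $\sigma'=\sigma$.
\end{proof}

\subsection{Benchmark potentials}

We use three known instances of \eqref{eq:weighted} \cite{BGL,BL,BDLS,CGGR}, and compute \eqref{eq:tail} for each.
\begin{itemize}
\item For the potential $\bangle\cdot^\alpha$ with $\alpha\ge1$, the weight is $1$. Then $S$ is bounded, and $\mathsf r(t)\le\rme^{-ct}$.
\item For $\bangle\cdot^\alpha$ with $\alpha\in(0,1)$, the weight is $\bangle\cdot^{1-\alpha}$. Then $\beta(s)\le C\exp(-cs^\eta)$ with $\eta=\alpha/(2-2\alpha)$, and so
\[
\int_r^1S(w)\frac{\mathrm dw}w\le C\Big(1+\log\frac1r\Big)^{1+1/\eta},
\qquad
\mathsf r(t)\le C\exp\big(-ct^{\alpha/(2-\alpha)}\big).
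\]
\item For $(d+p)\log\bangle\cdot$, the weight is $\bangle\cdot$. Then $\beta(s)\le Cs^{-p/2}$, and $\mathsf r(t)\le C(1+t)^{-p/2}$ by \eqref{eq:poly}.
\end{itemize}
The function $\beta$ in Assumption~\ref{a:wpi} is the maximum of the functions for $\mu$ and $\nu$, so the slower of the two rates applies. This proves Table~\ref{tab} whenever $\phi$ is Lipschitz.

\subsection{The rate function of Brigati, Stoltz, Wang and Wang}

In \cite[Theorem~3]{BSWW}, the measure $\mu$ satisfies \eqref{eq:weighted} with a weight $W$ and a constant $P$. The bound on $\|h(t)\|^2/\Phi(h_0)$ obtained there is $F_{\mathfrak a}^{-1}(t-\tau)$ for $t>\tau$, where $\tau>0$ and $\mathfrak a\in(0,1/4]$ are fixed and
\[
F_{\mathfrak a}(r)=\int_r^{\mathfrak a}\frac{\mathrm dw}{K^*(w)},\qquad K^*(w)=\sup_{s>0}\frac{w-\bkin(s)}{s}.
\]
The function $\bkin$ has one of two forms, with explicit constants $c_1,c_2,c_4>0$ and $c_3\ge1$.
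\begin{enumerate}
\item[(a)] If $\nu$ satisfies \eqref{eq:weighted} with weight $1$ and constant $P_v$, then
\[
\bkin(s)=\mu(s\le c_1W^2+c_2).
\]
In this case we set $\beta_v(s)=\mathbf 1_{\{s<P_v\}}$.
\item[(b)] If $\nu$ satisfies a weak Poincar\'e inequality with a function $\beta_v>0$, extended to a nonincreasing function on $\R$, then
\[
\bkin(s)=c_3\inf_{s_1,s_2>0,\ s_1s_2=2\gamma s}\Big\{s_1\beta_v(s_2-c_4)+\mu(s_1\le c_1W^2+1)\Big\}.
\]
\end{enumerate}
In both cases, \eqref{eq:tail} shows that Assumption~\ref{a:wpi} holds with $\beta(s)=\max\{\mu(PW^2>s),\beta_v(s)\}$.

\begin{proposition}\label{prop:comparison}
There are explicit constants $c,t_*>0$ such that $\mathsf r(t)\le F_{\mathfrak a}^{-1}(ct)$ for all $t\ge t_*$.
\end{proposition}

\begin{proof}
Fix $w_0\in(0,\mathfrak a)$, with $w_0<\beta_v(1)$ in case (b). We claim that, for an explicit $C$,
\begin{equation}\label{eq:claim}
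\bkin(s)<w\le w_0\quad\Longrightarrow\quad S(w)\le Cs .
\end{equation}
In case (a), the hypothesis forces $s>c_2$ and $\mu(c_1W^2>s)<w$. So $C=\max\{P/c_1,1/c_2,P_v/c_2\}$ works.

In case (b), choose $s_1,s_2$ for which both terms in the infimum are less than $w$. The second term forces $s_1>1$. The first then gives $\beta_v(s_2)<w$, hence $s_2>1$. Thus $s_1$ and $s_2$ both lie in $(1,2\gamma s)$, so that $\beta_v(2\gamma s)<w$ and $\mu(c_1W^2>2\gamma s)<w$. So $C=2\gamma\max\{1,P/c_1\}$ works.

By \eqref{eq:claim}, $K^*(w)\le Cw/S(w)$ for $w\le w_0$. Setting $C_0=\int_{w_0}^1S(w)\dd w/w$, we deduce that
\[
\int_r^1S(w)\frac{\mathrm dw}w\le C_0+CF_{\mathfrak a}(r),\qquad 0<r<\mathfrak a .
\]
Take $c=1/(12AC)$ and $t_*=12AC_0$. For $t\ge t_*$ and $r=F_{\mathfrak a}^{-1}(ct)$, the right-hand side is at most $t/(6A)$. This means that $\mathsf r(t)\le r$.
\end{proof}

\appendix
\section{Strong spatial confinement}\label{app}

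The potential $\phi=\bangle x^\alpha$ with $\alpha>1$ is not Lipschitz, so it lies outside the hypotheses of Theorem~\ref{thm:main} and of \cite[Theorems~1 and~3]{BSWW}. To complete Table~\ref{tab}, we replace the convolution in Lemma~\ref{lem:PL} by the resolvent of $\Lambda=-\Delta+\nabla_x\phi\cdot\nabla_x$ on $Q$. Only this appendix uses Bochner's formula. Constants $C$ do not depend on $T\ge1$ or on $h$.

Here $\phi$ is smooth and convex, $\mu$ satisfies a Poincar\'e inequality, and $\Delta\phi\le\frac12|\nabla\phi|^2+C$. For $f\in C_c^\infty(Q)$, the identity
\[
\int f^2|\nabla\phi|^2\dd m=\int\left(f^2\Delta\phi+2f\,\nabla f\cdot\nabla\phi\right)\dd m
\]
therefore gives $\|f\,\nabla\phi\|_m\le C(\|f\|_m+\|\nabla f\|_m)$. The proof of Lemma~\ref{lem:avg} still gives $\nabla g=F+\dv G$, now with
\[
\|F/(1+|\nabla\phi|)\|_m+\|G\|_m\le C\|h_0\|.
\]
For $u\in C_c^\infty(Q)$, Bochner's formula and convexity give $\|\nabla^2u\|_m\le\|\Lambda u\|_m$. Testing the identity for $\nabla g$ against $\nabla u\dd m$, we obtain
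\[
\int g\,\Lambda u\dd m\le C\|h_0\|\left(\|\nabla u\|_m+\|\Lambda u\|_m\right).
\]
Since $Q$ is a complete manifold and $\phi$ is smooth, $\Lambda$ is essentially self-adjoint on $C_c^\infty(Q)$ in $\rmL^2(m)$ \cite[Section~3.2]{BGL}. The inequality thus extends to $u=(1+\Lambda)^{-1}g$. For this $u$, the left-hand side equals $\|\nabla u\|_m^2+\|\Lambda u\|_m^2$, and $\Lambda u=g-u$. Hence $\|\nabla u\|_m^2+\|g-u\|_m^2\le C\|h_0\|^2$, and the Poincar\'e inequality for $\mu$ yields
\[
\int_0^T\Var_\mu(g)\dd t\le C\|h_0\|^2 .
\]
With this bound in place of Lemma~\ref{lem:PL}, Section~\ref{sec:proof} applies with a different constant $A$. This gives the remaining entries of Table~\ref{tab}.

\end{document}
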